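\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\newcommand{\curl}{\mathop{\mathrm{curl}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\tu}{\tilde u}
\newcommand{\bu}{\bar u}
\newcommand{\bo}{\bar\omega_3}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\qedbox}{\ \rule{2mm}{2mm}\par\medskip}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{\textbf{A Short Proof of Global Existence and Convergence}\\
\textbf{to Oseen Vortices for Rotating Fluids in a Layer}}
\author{Claude}
\date{Autonomous unpublished manuscript}
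\maketitle

\begin{abstract}
Gallay and Roussier-Michon proved that the Navier-Stokes-Coriolis system
in a vertically periodic layer has global solutions of infinite energy
when the rotation is fast, and that these solutions approach Lamb-Oseen
vortices. We give a more elementary proof of their theorem, with the
same hypotheses and conclusions. Existence follows from a bootstrap on a
single integral, and the Riemann-Lebesgue lemma takes the place of
Strichartz estimates. Convergence is obtained by comparing the vorticity
with one positive passive scalar. This requires no bounds on the
fundamental solution of the convection-diffusion equation, no
compactness, and no previous result on the stability of Oseen vortices.
\end{abstract}

\section{Introduction}

Fast rotation tends to make a viscous flow two-dimensional, and for this
reason it can produce global smooth solutions from large data
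\cite{bmn,cdgg}. Two-dimensional flows with integrable vorticity in turn
relax to a self-similar vortex \cite{gw}. Gallay and Roussier-Michon
\cite{gr} established both effects for a fluid in the layer
$\DD=\RR^2\times\TT^1$, where $\TT^1=\RR/\ZZ$. The purpose of this paper
is to give a direct proof of their result.

We write $(x,z)$ for the points of $\DD$ and $\PP$ for the Leray
projector. The Navier-Stokes-Coriolis system with rotation parameter
$\Omega\in\RR$ is
\begin{equation}\label{NSC}
 \partial_t u+\PP(u\cdot\nabla u)+\Omega\,\PP(e_3\wedge u)=\Delta u~,
 \qquad \div u=0~.
\end{equation}
Let $Q$ be the average over $z\in\TT^1$. We set
\[
 \bu=Qu=(\bu_h,\bu_3)~,\qquad \tu=u-\bu~,\qquad
 \bo=\partial_1\bu_2-\partial_2\bu_1~.
\]
As in \cite{gr}, the horizontal field $\bu_h$ is always the one given by
the Biot-Savart law $\bu_h=K*\bo$, where $K(x)=x^\perp/(2\pi|x|^2)$.
The phase space is
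\[
 X=\bigl\{u\in H^1_{\rm loc}(\DD)^3 \,\big|\, \div u=0,\
 \tu\in H^1(\DD)^3,\ \bu_3\in H^1(\RR^2),\ \bo\in L^1\cap L^2(\RR^2)\bigr\}~,
\]
with the norm
\[
 \|u\|_X=\|\tu\|_{H^1}+\|\bu_3\|_{H^1}+\|\bo\|_1+\|\bo\|_2~.
\]
Here $\|\cdot\|_p$ is the $L^p$ norm, on $\DD$ or on $\RR^2$. In this
space, the convention $\bu_h=K*\bo$ is equivalent to $\bu_h\in L^4$.
Finally, let
\[
 g_t(x)=\frac{1}{4\pi t}\,e^{-|x|^2/(4t)}~,\qquad
 u^G(t)=(K*g_{1+t}\,,\,0)
\]
be the heat kernel and the Lamb-Oseen vortex. The statement to be proved
is \cite[Theorem~1.1]{gr}:

\begin{thm}\label{main}
Let $u_0\in X$ and $\alpha=\int_{\RR^2}\int_{\TT^1}(\curl u_0)_3\dd z\dd x$.
There is $\Omega_0\ge0$ such that, whenever $|\Omega|\ge\Omega_0$,
system \eqref{NSC} has a unique mild solution $u\in C^0([0,\infty),X)$
with $u(0)=u_0$. This solution satisfies
\[
 \lim_{t\to\infty}\|u(t)-\alpha u^G(t)\|_X=0~.
\]
\end{thm}

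The only earlier proof known to us is the original one, whose scheme was
later adapted to the Boussinesq system in \cite{gohw}. Its existence
part uses a frequency cut-off, a Strichartz estimate, and five coupled
energy inequalities with a hierarchy of parameters. We keep from
\cite{cdgg,gr} the idea of comparing $\tu$ with a solution of the linear
equation. However, we first show that one integral of $\|\tu\|_4$
controls the whole solution, in the spirit of Serrin's criterion
\cite{serrin}. The comparison can then be made in $L^2$, with no
cut-off, and a purely qualitative form of dispersion is enough.

The convergence proof in \cite{gr} uses Gaussian bounds on fundamental
solutions \cite{osada,cl} to obtain compactness in self-similar
variables. It shows that the $\omega$-limit set is invariant under the
two-dimensional flow, and then appeals to the classification of complete
trajectories by Gallay and Wayne \cite{gw}. None of these steps is needed
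here. We let the flow $\bu_h$ carry a diffusing probability density
$\rho$. A comparison with the heat equation (Lemma~\ref{loss}) shows that
$\bo-\alpha\rho\to0$ in $L^1$. This forces the second moment of $\rho$
to be $4t+o(t)$, and an entropy inequality then gives $\rho-g_t\to0$.

\medskip
Three remarks will specify the origin and the scope of the argument.

\noindent{\bf 1)} The two mechanisms at work, cancellation in $L^1$ and
production of entropy, are those identified in \cite{gw}. The second
moment is used to identify the Gaussian in \cite{ggl}, and the
logarithmic Sobolev inequality is applied to convection-diffusion
equations in \cite{cl}. Lemma~\ref{entropy} appears, for Dirac initial
data, in Nguyen's work on point vortices
\cite[Lemmas~4.1 and~4.2]{nguyen}. Combining a moment bound with an
overlap estimate is an idea of Nash \cite{nash}, and
Proposition~\ref{cancel} could also be derived from the much deeper
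estimates of \cite{osada}. Inequality \eqref{chi} is an analytic form of
a familiar consequence of Girsanov's theorem; see \cite{brs} for related
entropy bounds. Whatever we use of these ideas is proved below.

\noindent{\bf 2)} We take for granted only basic parabolic theory
(smoothing and the maximum principle) and the classical inequalities
stated in Appendix~\ref{appA}. In particular, the case $\tu=0$,
$\bu_3=0$ reproves the $L^1$ convergence theorem of \cite{gw} for
vorticities in $L^1\cap L^2$.

\noindent{\bf 3)} The remarks following the theorem in \cite{gr} discuss
an explicit value of $\Omega_0$ and some decay rates. These are not part
of the theorem, and we do not pursue them.

\medskip
Section~\ref{cauchy} deals with existence and Section~\ref{asym} with
convergence. Appendix~\ref{appA} lists the functional inequalities, and
Appendix~\ref{appB} contains the proof of the dispersion lemma.
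Throughout, $C$ denotes a universal constant and $M$ a constant that
depends only on $\|u_0\|_X$. Both may change from line to line, and
neither depends on $\Omega$ or on time.

\section{The Cauchy problem}\label{cauchy}

\subsection{Reformulation and local solutions}

Since $e_3\wedge\bu$ is a gradient, the rotation acts only on $\tu$.
Setting $F=Q(\tu\cdot\nabla\tu)$, we can write \eqref{NSC} as
\begin{align}
 \partial_t\bu_3+\bu_h\cdot\nabla\bu_3-\Delta\bu_3
   &=-F_3=-\div Q(\tu_3\tu)~,\label{u3}\\
 \partial_t\bo+\bu_h\cdot\nabla\bo-\Delta\bo
   &=\partial_2F_1-\partial_1F_2~,\label{om}\\
 \partial_t\tu+\Omega\,\PP(e_3\wedge\tu)-\Delta\tu
   &=-\PP(1-Q)(u\cdot\nabla\tu+\tu\cdot\nabla\bu)~.\label{tu}
\end{align}
By \eqref{2d}--\eqref{BS} we have $\|u\|_4+\|\nabla u\|_2\le C\|u\|_X$,
as well as
\begin{gather}
 \|\nabla u\|_2^2=\|\nabla\tu\|_2^2+\|\nabla\bu_3\|_2^2+\|\bo\|_2^2~,
 \label{split}\\
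 \|F\|_2\le C\|\tu\|_4\|\Delta u\|_2~,\qquad
 \|F\|_2+\|F\|_{W^{1,1}}\le C\|\tu\|_{H^2}^2\le C\|\Delta u\|_2^2~.
 \label{F}
\end{gather}

Let $S(t)$ be the semigroup of the linear part of \eqref{NSC}. It is the
product of $e^{t\Delta}$ and a unitary Fourier multiplier that leaves
$\bu$ unchanged, see \eqref{symbol}. A mild solution is a solution of
\begin{equation}\label{mild}
 u(t)=S(t)u_0-\int_0^tS(t-s)\,\PP(u\cdot\nabla u)(s)\dd s~.
\end{equation}

\begin{prop}\label{local}
For $u_0\in X$ and $\Omega\in\RR$, equation \eqref{mild} has a unique
maximal solution $u\in C^0([0,T_*),X)$. If $u$ is bounded in $X$, then
$T_*=\infty$.
\end{prop}

\pf Let $u\in X$, $0<t\le1$, and $v=S(t)\PP(u\cdot\nabla u)$. As
$L^{4/3}(\DD)$ embeds in $H^{-3/4}(\DD)$, we have
$\|v\|_{H^1}\le Ct^{-7/8}\|u\|_4\|\nabla u\|_2$. Moreover
\[
 Q(\curl v)_3=e^{t\Delta}\bigl(\div(\bu_h\bo)+\partial_1F_2-\partial_2F_1\bigr)
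\]
has $L^1$ norm at most
$Ct^{-1/2}(\|\bu_h\|_4\|\bo\|_{4/3}+\|\tu\|_2\|\nabla\tu\|_2)$. Thus
$\|v\|_X\le Ct^{-7/8}\|u\|_X^2$, and by polarization the associated
symmetric bilinear map obeys the same bound. Since $S(t)$ is a strongly
continuous contraction semigroup on $X$, the contraction principle gives
existence and uniqueness on a time interval that depends only on an upper
bound for $\|u_0\|_X$.\qedbox

The usual smoothing argument for \eqref{mild}, as in \cite{fk}, shows
that $\tu$, $\bu_3$ and $\bo$ belong to $C^1((0,T_*),H^k)$ for every $k$.
This justifies the computations below for $t>0$, and their integrated
forms extend to $t=0$ by continuity in $X$.

For $0<s\le t<T_*$, we denote by $U(t,s)$ the solution operator of
\begin{equation}\label{lin}
 \partial_tf+\bu_h\cdot\nabla f=\Delta f~,\qquad x\in\RR^2~.
\end{equation}
The drift is divergence-free, and it is bounded with all its spatial
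derivatives on $[s,t]$. Hence $U(t,s)$ is a contraction in each $L^p$,
preserves the integral and the Schwartz class, and for $t>s$ maps
nonzero nonnegative functions to positive ones. By Nash's inequality
\eqref{2d}, solutions satisfy
$\ddt\|f\|_2^2=-2\|\nabla f\|_2^2\le-C^{-1}\|f(s)\|_1^{-2}\|f\|_2^4$,
so that
\begin{equation}\label{nashdecay}
 \|U(t,s)f\|_2\le C(t-s)^{-1/2}\|f\|_1~.
\end{equation}
Duhamel's formula for \eqref{u3}, \eqref{om}, together with \eqref{F},
gives
\begin{equation}\label{duh}
 \|\bu_3(t)-U(t,s)\bu_3(s)\|_2+\|\bo(t)-U(t,s)\bo(s)\|_1
 \le C\int_s^t\|\Delta u\|_2^2\dd\tau~.
\end{equation}

\subsection{Dispersion}

The size of $\Omega$ enters only through the following fact, which is
proved in Appendix~\ref{appB}.

\begin{lm}\label{disp}
For every $u_0\in X$, the quantity
$\epsilon(\Omega)=\int_0^\infty\|S(t)\tu_0\|_4^2\dd t$ tends to zero as
$|\Omega|\to\infty$.
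\end{lm}

\subsection{Energy estimates}

Our first estimate says that the solution is controlled by the integral of
\[
 a(t)=\|\tu(t)\|_4^4+\|\tu(t)\|_4^8~.
\]

\begin{prop}\label{apriori}
If $T<T_*$ and $\int_0^Ta\dd t\le1$, then for $0<t\le T$
\begin{equation}\label{bounds}
 \|u(t)\|_X\le M~,\qquad \ddt\|\nabla u\|_2^2\le M~,\qquad
 \int_0^T\bigl(\|\Delta u\|_2^2+\|\nabla u\|_2^4\bigr)\dd t\le M~.
\end{equation}
\end{prop}

\pf Testing \eqref{u3} with $\bu_3$ gives
$\ddt\|\bu_3\|_2^2+\|\nabla\bu_3\|_2^2\le\|\tu\|_4^4$. Therefore
\begin{equation}\label{u3bound}
 \sup_{[0,T]}\|\bu_3\|_2^2+\int_0^T\|\nabla\bu_3\|_2^2\dd t\le M~.
\end{equation}
Let $E=\|\nabla u\|_2^2$ and $D=\|\Delta u\|_2=\|\nabla^2u\|_2$. When we
test \eqref{NSC} with $-\Delta u$, the Coriolis term vanishes by
skew-symmetry, and we obtain
\[
 \frac12E'+D^2=-\sum_{i,j,k}\int_\DD
 \partial_ku_j\,\partial_ju_i\,\partial_ku_i~.
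\]
Insert $u=\bu+\tu$ in each factor. In every term that contains a
derivative of $\tu$, move that derivative onto the other two factors.
Applying \eqref{2d} to $\nabla\bu$ and \eqref{3d} to $\nabla\tu$, we
bound all these terms by
\[
 C\|\tu\|_4\bigl(\|\nabla\bu\|_4+\|\nabla\tu\|_4\bigr)D
 \le C\|\tu\|_4\bigl(E^{1/4}D^{3/2}+E^{1/8}D^{7/4}\bigr)
 \le\frac14D^2+CaE~.
\]
In the terms that contain only $\bu$ we have $j,k\in\{1,2\}$. The
integrands with $i\in\{1,2\}$ add up to $\mathrm{tr}(A^2A^t)$, where
$A=\nabla\bu_h$. This is zero, because $A$ is a traceless $2\times2$
matrix and $A^2$ is therefore a multiple of the identity. The terms with
$i=3$ are bounded by
\[
 \|\nabla\bu_h\|_2\|\nabla\bu_3\|_4^2\le CE^{1/2}\|\nabla\bu_3\|_2D
 \le\frac14D^2+C\|\nabla\bu_3\|_2^2E~.
\]
Altogether,
\begin{equation}\label{enstrophy}
 E'+D^2\le C\bigl(a+\|\nabla\bu_3\|_2^2\bigr)E~.
\end{equation}
By \eqref{u3bound} and Gronwall's lemma, $E\le M$ and
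$\int_0^TD^2\dd t\le M$. Letting $s\to0$ in \eqref{duh}, we get
$\|\bo\|_1\le M$. Hence $\|u\|_X\le M$, and \eqref{enstrophy} gives
$E'\le M$. Finally, \eqref{split} and the inequalities of Poincar\'e and
Nash yield $E^2\le M(D^2+\|\nabla\bu_3\|_2^2)$, so that
$\int_0^TE^2\dd t\le M$.\qedbox

Our second estimate compares $\tu$ with a linear solution.

\begin{prop}\label{compare}
Let $\lambda(t)=S(t)\tu_0$ or $\lambda=0$. Then $r=\tu-\lambda$ satisfies,
on $(0,T_*)$,
\begin{equation}\label{r}
 \ddt\|r\|_2^2+\|\nabla r\|_2^2
 \le C\|\nabla u\|_2^4\|r\|_2^2+C\|u\|_X^2\|\lambda\|_4^2~.
\end{equation}
\end{prop}

\pf Subtract the equation for $\lambda$ from \eqref{tu} and test with
$r$. Since $Qr=0$ and $\div r=\div u=0$, we find, using \eqref{3d},
\begin{align*}
 \frac12\ddt\|r\|_2^2+\|\nabla r\|_2^2
 &=\int_\DD(u\cdot\nabla r)\cdot\lambda
   -\int_\DD\bigl((\lambda+r)\cdot\nabla\bu\bigr)\cdot r\\
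 &\le C\bigl(\|u\|_4+\|\nabla u\|_2\bigr)\|\lambda\|_4\|\nabla r\|_2
   +C\|\nabla u\|_2\|r\|_2^{1/2}\|\nabla r\|_2^{3/2}~.
\end{align*}
Young's inequality gives \eqref{r}.\qedbox

\subsection{Global existence}

Suppose that $T<T_*$ and $\int_0^Ta\dd t\le1$. Take
$\lambda(t)=S(t)\tu_0$ in \eqref{r}, so that $r(0)=0$. By \eqref{bounds}
and Gronwall's lemma,
$\int_0^T\|\nabla r\|_2^2\dd t\le M\epsilon(\Omega)$. Since
$\|\tu\|_4\le M$, it follows that
\[
 \int_0^Ta\dd t\le M\int_0^T\|\tu\|_4^2\dd t
 \le M\int_0^T\bigl(\|\lambda\|_4^2+\|\nabla r\|_2^2\bigr)\dd t
 \le M_0\,\epsilon(\Omega)~,
\]
where $M_0$ depends only on $\|u_0\|_X$. Lemma~\ref{disp} provides
$\Omega_0$ such that $M_0\epsilon(\Omega)\le1/2$ for
$|\Omega|\ge\Omega_0$. For such $\Omega$, the continuous function
$T\mapsto\int_0^Ta\dd t$ starts at $0$ and never takes the value $1$.
Thus \eqref{bounds} holds for every $T<T_*$, and $T_*=\infty$ by
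Proposition~\ref{local}. This proves existence and uniqueness in
Theorem~\ref{main}.

\section{Convergence to the Oseen vortex}\label{asym}

From now on $u$ is the global solution just constructed. It satisfies
\eqref{bounds} with $T=\infty$.

\subsection{Decay of $\tu$ and $\bu_3$}

Take $\lambda=0$ in \eqref{r}. By \eqref{bounds}, \eqref{3d} and
Gronwall's lemma,
\begin{equation}\label{expo}
 \|\tu(t)\|_2^2\le Me^{-4\pi^2t}~,\qquad\hbox{hence}\qquad
 \|\tu(t)\|_4^2\le Me^{-\pi^2t}~.
\end{equation}
The function $E=\|\nabla u\|_2^2$ is square integrable and satisfies
$E'\le M$. It therefore tends to zero, because $E(t)\ge2\delta$ implies
$E\ge\delta$ on $[t-\delta/M,t]$. Next, by \eqref{nashdecay} and density,
$\|U(t,s)f\|_2\to0$ as $t\to\infty$ for every $f\in L^2$. Letting first
$t\to\infty$ and then $s\to\infty$ in \eqref{duh}, we get
$\|\bu_3(t)\|_2\to0$. In view of \eqref{split}, we have shown that
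\begin{equation}\label{easy}
 \|\tu(t)\|_{H^1}+\|\bu_3(t)\|_{H^1}+\|\bo(t)\|_2
 \,\xrightarrow[t\to\infty]{}\,0~.
\end{equation}
It remains to study $\bo$ in $L^1$.

\subsection{Diffusive estimates}

Testing \eqref{om} with $\bo$ and using \eqref{F}, \eqref{expo}, we find
\[
 \ddt\|\bo\|_2^2+\|\nabla\bo\|_2^2\le\|F\|_2^2
 \le Me^{-\pi^2t}\|\Delta u\|_2^2~.
\]
Nash's inequality gives
$2t\|\bo\|_2^2\le Mt\|\nabla\bo\|_2\le\frac12t^2\|\nabla\bo\|_2^2+M$.
Consequently
\[
 \ddt\bigl(t^2\|\bo\|_2^2\bigr)+\frac12t^2\|\nabla\bo\|_2^2
 \le M\bigl(1+\|\Delta u\|_2^2\bigr)~.
\]
After integration, we see that $\|\bo(t)\|_2^2$ and
$\int_t^{2t}\|\nabla\bo\|_2^2\dd s$ are at most $M/t$ for $t\ge1$. Since
$\|\bu_h\|_\infty^2\le M\|\nabla\bo\|_2$ by \eqref{BS}, we obtain
\begin{equation}\label{diff}
 \|\bo(t)\|_2\le Mt^{-1/2}~,\qquad
 \int_t^{2t}\|\bu_h(s)\|_\infty^2\dd s\le M~,\qquad t\ge1~.
\end{equation}

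We now introduce the passive scalar and its second moment:
\[
 \rho(t)=U(t,1)g_1~,\qquad m(t)=\int_{\RR^2}|x|^2\rho(t,x)\dd x~,
 \qquad t\ge1~.
\]
Each $\rho(t)$ is a positive probability density in the Schwartz class,
and
\begin{equation}\label{mprime}
 m'=4+2\int_{\RR^2}(x\cdot\bu_h)\,\rho\dd x
 \le4+2\|\bu_h\|_\infty\sqrt m~.
\end{equation}
Thus $\ddt\sqrt{m+t}\le\frac52t^{-1/2}+\|\bu_h\|_\infty$. Using
\eqref{diff} and the Cauchy-Schwarz inequality on dyadic intervals, we
have $\int_1^t\|\bu_h\|_\infty\dd s\le M\sqrt t$. Together with
\eqref{nashdecay} and the $L^2$ contraction property, this gives
\begin{equation}\label{rho}
 m(t)\le Mt~,\qquad \|\rho(t)\|_2\le Ct^{-1/2}~,\qquad t\ge1~.
\end{equation}

\subsection{Cancellation of opposite signs}

The next lemma is the key to the convergence proof. It says that if a
function loses little of its $L^1$ norm under \eqref{lin}, then it also
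loses little under the heat equation.

\begin{lm}\label{loss}
Let $f\in L^1\cap L^\infty(\RR^2)$, $t>s\ge1$, and
$\Lambda=\exp\bigl(\frac12\int_s^t\|\bu_h\|_\infty^2\dd\tau\bigr)$. Then
\[
 \bigl(\|f\|_1-\|e^{(t-s)\Delta}f\|_1\bigr)^2
 \le2\Lambda\,\|f\|_1\,\bigl(\|f\|_1-\|U(t,s)f\|_1\bigr)~.
\]
\end{lm}

\pf We may assume that the positive and negative parts $f_\pm$ are both
nonzero, since otherwise both sides vanish. Define the positive functions
$p_\pm=U(t,s)f_\pm$ and $q_\pm=e^{(t-s)\Delta}f_\pm$. We claim that
\begin{equation}\label{chi}
 \int\frac{q_\pm^2}{p_\pm}\le\Lambda\int f_\pm~.
\end{equation}
Drop the subscript, fix $\delta>0$, and let $w=q/(p+\delta)$. Since
$\nabla q=(p+\delta)\nabla w+w\nabla p$, integration by parts gives
\begin{align*}
 \ddt\int\frac{q^2}{p+\delta}
 &=\int\Bigl(2w\Delta q-w^2\Delta p+w^2\div(p\,\bu_h)\Bigr)\\
 &=-2\int(p+\delta)|\nabla w|^2-2\int p\,w\,\bu_h\cdot\nabla w
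 \ \le\ \frac12\|\bu_h\|_\infty^2\int\frac{q^2}{p+\delta}~.
\end{align*}
At time $s$ the integral is at most $\int f_\pm$. Gronwall's lemma and
monotone convergence as $\delta\to0$ prove \eqref{chi}.

Now let $p_*=\min(p_+,p_-)$ and $q_*=\min(q_+,q_-)$. At each point
$q_*^2/p_*\le q_+^2/p_++q_-^2/p_-$. Hence, by the Cauchy-Schwarz
inequality and \eqref{chi},
\[
 \Bigl(\int q_*\Bigr)^2\le\int\frac{q_*^2}{p_*}\,\int p_*
 \le\Lambda\|f\|_1\int p_*~.
\]
This is the stated inequality. Indeed $2p_*=p_++p_--|p_+-p_-|$, so that
$2\int p_*=\|f\|_1-\|U(t,s)f\|_1$, and likewise
$2\int q_*=\|f\|_1-\|e^{(t-s)\Delta}f\|_1$.\qedbox

\begin{prop}\label{cancel}
If $s_0\ge1$, $f_0\in L^1(\RR^2)$ and $\int f_0=0$, then
$\|U(t,s_0)f_0\|_1\to0$ as $t\to\infty$.
\end{prop}

\pf Since $U$ is a contraction in $L^1$, it suffices to treat
$f_0\in C_c^\infty$ with zero integral. Then $|f_0|\le c\rho(s_0)$ for
some $c>0$, and $f(t)=U(t,s_0)f_0$ satisfies $|f(t)|\le c\rho(t)$. The
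norm $\|f(t)\|_1$ is nonincreasing; call its limit $\ell$.

Fix an integer $j\ge1$ and apply Lemma~\ref{loss} to $f(s)$ with
$t=2^js$. By \eqref{diff} we have $\Lambda\le e^{jM}$ for all $s$, while
$\|f(s)\|_1-\|f(2^js)\|_1\to0$. Therefore
\[
 \lim_{s\to\infty}\|e^{(2^j-1)s\Delta}f(s)\|_1=\ell~.
\]
On the other hand $f(s)$ has zero integral, so \eqref{rho} gives
\[
 \|e^{\tau\Delta}f(s)\|_1
 \le\int\|g_\tau(\cdot-y)-g_\tau\|_1\,|f(s,y)|\dd y
 \le\frac{Cc}{\sqrt\tau}\int|y|\rho(s,y)\dd y
 \le cM\sqrt{\frac s\tau}~.
\]
Thus $\ell\le cM(2^j-1)^{-1/2}$ for every $j$, and $\ell=0$.\qedbox

The right-hand side of \eqref{om} has zero integral, because
$F\in W^{1,1}$. Hence $\int\bo(t)=\alpha$ for all $t$, and
$\sigma=\bo-\alpha\rho$ has zero integral for $t\ge1$. Moreover
$\sigma(t)-U(t,s)\sigma(s)=\bo(t)-U(t,s)\bo(s)$. By \eqref{duh} and
Proposition~\ref{cancel},
$\limsup_{t\to\infty}\|\sigma(t)\|_1\le C\int_s^\infty\|\Delta u\|_2^2\dd\tau$
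for every $s\ge1$. We conclude that
\begin{equation}\label{sigma}
 \|\sigma(t)\|_1=\|\bo(t)-\alpha\rho(t)\|_1\,\xrightarrow[t\to\infty]{}\,0~.
\end{equation}

\subsection{Identification of the limit}

The distance from $\rho$ to the heat kernel is controlled by the second
moment alone (compare \cite[Lemmas~4.1 and~4.2]{nguyen}).

\begin{lm}\label{entropy}
For all $t\ge1$, we have
$\displaystyle\frac12\|\rho(t)-g_t\|_1^2\le\frac{m(t)}{4t}-1$.
\end{lm}

\pf Let $H=-\int\rho\log\rho$ and $I=\int|\nabla\rho|^2/\rho$. Testing
\eqref{lin} with $\log(\rho+\delta)$ removes the drift, and monotone
convergence as $\delta\to0$ gives $H(t)=H(1)+\int_1^tI\dd s$. By the
logarithmic Sobolev inequality \eqref{info}, $(e^H)'=e^HI\ge4\pi e$
almost everywhere. Since $\rho(1)=g_1$, we have $e^{H(1)}=4\pi e$, and
thus $H(t)\ge\log(4\pi et)$. Pinsker's inequality \eqref{info} now yields
\[
 \frac12\|\rho-g_t\|_1^2\le\int\rho\log\frac{\rho}{g_t}
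 =-H+\log(4\pi t)+\frac{m}{4t}\le\frac m{4t}-1~.
\]
This proves the lemma.\qedbox

\noindent\textbf{End of the proof of Theorem~\ref{main}.} Insert
$\bu_h=\alpha K*\rho+K*\sigma$ in the identity \eqref{mprime}. The first
term does not contribute, because $K$ is odd and $x\cdot K(x)=0$:
\[
 \int x\cdot(K*\rho)\,\rho\dd x
 =\frac12\iint(x-y)\cdot K(x-y)\,\rho(x)\rho(y)\dd x\dd y=0~.
\]
For the second term, note that $\|\sigma\|_2\le Mt^{-1/2}$ by
\eqref{diff} and \eqref{rho}. Using \eqref{BS} and \eqref{rho}, we get
\[
 |m'-4|^2\le4m\int\rho\,|K*\sigma|^2\dd x
 \le Cm\,\|\rho\|_2\|\sigma\|_2\|\sigma\|_1\le M\|\sigma\|_1~.
\]
By \eqref{sigma}, $m'(t)\to4$, hence $m(t)/(4t)\to1$.
Lemma~\ref{entropy} gives $\|\rho(t)-g_t\|_1\to0$, and \eqref{sigma} then
gives $\|\bo(t)-\alpha g_t\|_1\to0$. Since $\|g_t-g_{1+t}\|_1$ and
$\|g_{1+t}\|_2$ tend to zero, this and \eqref{easy} show that
$\|u(t)-\alpha u^G(t)\|_X\to0$.\qedbox

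\appendix
\section{Appendix: Classical inequalities and the Biot-Savart law}
\label{appA}

On $\RR^2$ we use the inequalities of Ladyzhenskaya and Nash,
\begin{equation}\label{2d}
 \|f\|_4^2\le C\|f\|_2\|\nabla f\|_2~,\qquad
 \|f\|_2^2\le C\|f\|_1\|\nabla f\|_2~.
\end{equation}
For $f\in H^1(\DD)$ with $Qf=0$, Poincar\'e's inequality and the
embedding $H^1\subset L^6$ give
\begin{equation}\label{3d}
 2\pi\|f\|_2\le\|\nabla f\|_2~,\qquad
 \|f\|_4\le C\|f\|_2^{1/4}\|\nabla f\|_2^{3/4}\le C\|\nabla f\|_2~.
\end{equation}

The Biot-Savart law on $\RR^2$ satisfies
\begin{equation}\label{BS}
 \|\nabla(K*f)\|_2=\|f\|_2~,\quad
 \|K*f\|_4^2\le C\|f\|_1\|f\|_2~,\quad
 \|K*f\|_\infty^2\le C\|f\|_1\|\nabla f\|_2~.
\end{equation}
The identity is Plancherel's. The $L^4$ bound follows from the
Hardy-Littlewood-Sobolev inequality $\|K*f\|_4\le C\|f\|_{4/3}$, see
\cite{ll}. For the last bound, splitting $K$ at radius $R$ gives
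$\|K*f\|_\infty\le C(R^{1/2}\|f\|_4+R^{-1}\|f\|_1)$. Optimizing in $R$,
we get $\|K*f\|_\infty\le C\|f\|_1^{1/3}\|f\|_4^{2/3}$, and
$\|f\|_4^4\le C\|f\|_1\|\nabla f\|_2^3$ by \eqref{2d}.

Finally, if $p$ and $q$ are positive probability densities in the
Schwartz class on $\RR^2$, then
\begin{equation}\label{info}
 \int\frac{|\nabla p|^2}{p}\ge4\pi e\,\exp\Bigl(\int p\log p\Bigr)~,
 \qquad \frac12\|p-q\|_1^2\le\int p\log\frac pq~.
\end{equation}
The first is the logarithmic Sobolev inequality of Stam and Gross
\cite{stam,gross}. In this form it is \cite[Theorem~8.14]{ll}, applied to
$\sqrt p$ and optimized over the scale parameter. The second is the
Csisz\'ar-Kullback-Pinsker inequality \cite{csiszar}.

\section{Appendix: Proof of the dispersion lemma}\label{appB}

Let $\xi=(k,2\pi n)$, with $k\in\RR^2$ and $n\in\ZZ\setminus\{0\}$, be
the Fourier variable. Put $\eta_n(k)=2\pi n/|\xi|$ and
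$Jv=|\xi|^{-1}\xi\wedge v$. If $v\perp\xi$, only the component of $e_3$
along $\xi$ contributes to $\PP(e_3\wedge v)$, which therefore equals
$\eta_n(k)Jv$. On $\xi^\perp$ the map $J$ is skew-symmetric and
$J^2=-1$. Hence $S(t)$ acts on divergence-free fields with zero vertical
average as the multiplier
\begin{equation}\label{symbol}
 e^{-t|\xi|^2}e^{-\Omega t\eta_n(k)J}
 =e^{-t|\xi|^2}\bigl(\cos(\Omega t\eta_n(k))-\sin(\Omega t\eta_n(k))J\bigr)~.
\end{equation}
In particular $\|S(t)\tu_0\|_4\le Ce^{-4\pi^2t}\|\tu_0\|_{H^1}$ for all
$\Omega$. By dominated convergence, it is enough to show that
$\|S(t)\tu_0\|_4\to0$ as $|\Omega|\to\infty$, for each fixed $t>0$.

Let $W(\tau)$ be the scalar multiplier $e^{i\tau\eta_n(k)}$. By
\eqref{symbol}, each component of $S(t)\tu_0$ has the form
$W(\Omega t)f_1+W(-\Omega t)f_2$, where $f_1,f_2\in(1-Q)H^1(\DD)$ do not
depend on $\Omega$. So we must prove that $\|W(\tau)f\|_4\to0$ as
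$|\tau|\to\infty$, for every $f\in(1-Q)H^1(\DD)$. The operators
$W(\tau):H^1\to L^4$ are uniformly bounded. By linearity and density, we
may therefore take $f=e^{2\pi inz}h(x)$, with $n\neq0$ and
$\hat h\in C_c^\infty(\RR^2)$. Plancherel's identity for $(W(\tau)f)^2$
then reads
\[
 \|W(\tau)f\|_4^4=C\int_{\RR^6}e^{i\tau\Phi}\,\hat h(k)\,\hat h(k')\,
 \overline{\hat h(l)}\;\overline{\hat h(k+k'-l)}\dd k\dd k'\dd l~,
\]
where
\[
 \Phi(k,k',l)=\eta_n(k)+\eta_n(k')-\eta_n(l)-\eta_n(k+k'-l)~.
\]
The phase $\Phi$ is real-analytic on $\RR^6$. It is not constant, since
$\Phi(k,-k,0)=2\eta_n(k)-2\eta_n(0)$. Thus the open set
$\{\nabla\Phi\ne0\}$ has full measure, and the amplitude can be
approximated in $L^1(\RR^6)$ by smooth functions with compact support in
that set. For such an amplitude, one integration by parts shows that the
integral is $O(|\tau|^{-1})$. As in the Riemann-Lebesgue lemma, it
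follows that $\|W(\tau)f\|_4\to0$. This proves Lemma~\ref{disp}.\qedbox

\begin{thebibliography}{99}

\bibitem{bmn} A.~Babin, A.~Mahalov and B.~Nicolaenko, Global regularity
of 3D rotating Navier-Stokes equations for resonant domains,
{\em Indiana Univ. Math. J.} {\bf 48} (1999), 1133--1176.

\bibitem{brs} V.~I.~Bogachev, M.~R\"ockner and S.~V.~Shaposhnikov,
Distances between transition probabilities of diffusions and applications
to nonlinear Fokker-Planck-Kolmogorov equations, {\em J. Funct. Anal.}
{\bf 271} (2016), 1262--1300.

\bibitem{cl} E.~A.~Carlen and M.~Loss, Optimal smoothing and decay
estimates for viscously damped conservation laws, with applications to
the 2-D Navier-Stokes equation, {\em Duke Math. J.} {\bf 81} (1995),
135--157.

\bibitem{cdgg} J.-Y.~Chemin, B.~Desjardins, I.~Gallagher and E.~Grenier,
{\em Mathematical Geophysics}, Oxford University Press, 2006.

\bibitem{csiszar} I.~Csisz\'ar, Information-type measures of difference
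of probability distributions and indirect observations, {\em Studia Sci.
Math. Hungar.} {\bf 2} (1967), 299--318.

\bibitem{fk} H.~Fujita and T.~Kato, On the Navier-Stokes initial value
problem I, {\em Arch. Rational Mech. Anal.} {\bf 16} (1964), 269--315.

\bibitem{ggl} I.~Gallagher, Th.~Gallay and P.-L.~Lions, On the uniqueness
of the solution of the two-dimensional Navier-Stokes equation with a
Dirac mass as initial vorticity, {\em Math. Nachr.} {\bf 278} (2005),
1665--1672.

\bibitem{gr} Th.~Gallay and V.~Roussier-Michon, Global existence and
long-time asymptotics for rotating fluids in a 3D layer, {\em J. Math.
Anal. Appl.} {\bf 360} (2009), 14--34; arXiv:0901.1199.

\bibitem{gw} Th.~Gallay and C.~E.~Wayne, Global stability of vortex
solutions of the two-dimensional Navier-Stokes equation, {\em Comm. Math.
Phys.} {\bf 255} (2005), 97--129.

\bibitem{gohw} R.~Goh and C.~E.~Wayne, Vortices in stably-stratified
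rapidly rotating Boussinesq convection, arXiv:1802.05369 (2018).

\bibitem{gross} L.~Gross, Logarithmic Sobolev inequalities, {\em Amer.
J. Math.} {\bf 97} (1975), 1061--1083.

\bibitem{ll} E.~H.~Lieb and M.~Loss, {\em Analysis}, second edition,
American Mathematical Society, 2001.

\bibitem{nash} J.~Nash, Continuity of solutions of parabolic and elliptic
equations, {\em Amer. J. Math.} {\bf 80} (1958), 931--954.

\bibitem{nguyen} T.~T.~Nguyen, From Navier-Stokes to point vortex
dynamics without asymptotic expansions, arXiv:2612.38203 (2026).

\bibitem{osada} H.~Osada, Diffusion processes with generators of
generalized divergence form, {\em J. Math. Kyoto Univ.} {\bf 27} (1987),
597--619.

\bibitem{serrin} J.~Serrin, On the interior regularity of weak solutions
of the Navier-Stokes equations, {\em Arch. Rational Mech. Anal.} {\bf 9}
(1962), 187--195.

\bibitem{stam} A.~J.~Stam, Some inequalities satisfied by the quantities
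of information of Fisher and Shannon, {\em Information and Control}
{\bf 2} (1959), 101--112.

\end{thebibliography}

\end{document}
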